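\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\KLinf}{\operatorname{KL_{inf}}}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\bQ}{\mathbf Q}

\title{On Power-one Sequential Tests in the Farrell Regime:\\ Sharp Bounds and the Exact Price of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected sample size of power-one sequential tests when the level $\alpha$ is fixed and the alternative approaches the null. Agrawal, Ram and Ramdas proved an iterated-logarithm lower bound along sequences of alternatives that approach a common null anchor, up to a factor $C$ in KL divergence. Their bound has constant $\gamma/(4C)$, requires $\alpha<1/2$, and allows $o(N^\gamma)$ exceptions among the first $N$ alternatives. For every $\alpha\in(0,1)$, we raise the constant to $\gamma(1-\alpha)/C$ and reduce the exceptions to $O(N^\gamma/\log N)$. Both are optimal for all $C\ge1$ and $\gamma\in(0,1]$. We also find the second-order term, a triple logarithm with optimal coefficient $2$. These results follow from a Kraft-type inequality which, for regular point nulls, characterizes the attainable sample sizes. Finally, we remove the anchor. For an arbitrary null and any sequence of alternatives of geometrically increasing difficulty, we determine the exact constant in front of the cost of adaptation.
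\end{abstract}

\section{Introduction}
Let $X_1,X_2,\dots$ be i.i.d.\ real observations, and let the null $\cP$ and the alternative $\cQ$ be disjoint nonempty sets of distributions. A power-one test of level $\alpha$ stops with probability at most $\alpha$ under each null, and almost surely under each alternative. We ask how its expected stopping time must grow when $\alpha$ is fixed and $Q\in\cQ$ approaches $\cP$. This is the Farrell regime. Throughout, we write $p:=1-\alpha$.

The general lower bound known in this regime is due to \citet{ARR}. To state it, let $\KLinf(Q,\cP):=\inf_{P\in\cP}\KL(Q,P)$, and for $K=\KLinf(Q,\cP)\in(0,e^{-2})$ let $F(Q):=K^{-1}\log\log K^{-1/2}$. Let $\cS$ be the set of sequences $\bQ=(Q_1,Q_2,\dots)$ in $\cQ$ with
\[
K_i:=\KLinf(Q_i,\cP)\in[e^{-2i-2},e^{-2i})\quad\text{for all }i.
\]
For $C\ge1$, such a sequence belongs to $\cS_C$, and is called \emph{direct}, if some \emph{anchor} $P\in\cP$ satisfies $\KL(Q_i,P)\le CK_i$ for all $i$. The easy instances of a test $\tau$ are counted by
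\[
\nu(\tau,c,N,\bQ):=\#\{i\le N:\ \E_{Q_i}[\tau]<cF(Q_i)\}.
\]
Theorem 3.2 of \citet{ARR} says that, for $\alpha<1/2$ and $\gamma>0$,
\begin{equation}\label{eq:old}
\nu\big(\tau,\gamma/(4C),N,\bQ\big)=o(N^\gamma),
\end{equation}
uniformly over level-$\alpha$ power-one tests and $\bQ\in\cS_C$. Those authors also give a problem with no direct sequence in which the iterated logarithm disappears, and they leave higher-order terms open. We determine the best form of \eqref{eq:old}, the next term, and the cost along sequences that are not direct.

\paragraph*{Contributions}
\begin{enumerate}
\item We prove a Kraft-type inequality for expected stopping times, valid for every test and every null distribution (Theorem~\ref{th:kraft}). It improves \eqref{eq:old}, for all $\alpha\in(0,1)$, to
\[
\nu(\tau,\gamma p/C,N,\bQ)=O(N^\gamma/\log N)
\]
(Theorem~\ref{th:direct}). For every $C\ge1$ and $\gamma\in(0,1]$, neither the constant $\gamma p/C$ nor the order $N^\gamma/\log N$ can be improved (Proposition~\ref{prop:count}).

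\item Along every direct sequence, every test satisfies
\[
\E_{Q_i}[\tau]\ge\frac{p}{CK_i}\Big(\log\log\frac1{K_i}+2\log\log\log\frac1{K_i}-O(1)\Big)
\]
infinitely often (Theorem~\ref{th:direct}). For regular point nulls, we give a necessary and sufficient condition for a nondecreasing bound on $K_i\E_{Q_i}[\tau]$ to be attainable up to $O(1)$ (Theorem~\ref{th:integral}). It shows that the coefficient $2$ is optimal.

\item With no anchor and no structural assumption on $\cP$, we determine the optimal constant along any sequence of alternatives of geometrically increasing difficulty (Theorem~\ref{th:price}). It is given by the point-versus-point problems between members of the sequence. In regular problems it is the abscissa of convergence of an explicit series (Corollary~\ref{cor:formula}). Problems without any direct sequence realize every value in $[0,p]$ (Example~\ref{ex:blocks}).
\end{enumerate}

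\paragraph*{Limitations}
We do not identify the bounded term in the second-order bound, and the matching second-order upper bound is proved for point nulls only. Except in Section~\ref{sec:bounded}, our tests are built for a given sequence. They establish optimality and are not meant for practical use.

\paragraph*{Paper outline}
Section~\ref{sec:prelim} collects tools and discusses earlier work. Section~\ref{sec:lower} states the main theorems and proves the lower bounds. Section~\ref{sec:upper} constructs the matching tests, and Section~\ref{sec:conc} concludes. One elementary lemma is proved in the appendix.

\section{Preliminaries: setup and background}\label{sec:prelim}
Let $U$ be a uniform seed independent of the data, and let $\cF_n:=\sigma(U,X_1,\dots,X_n)$. A \emph{test} is a stopping time with values in $\{0,1,\dots,\infty\}$. We write $R[\cdot]$ and $\E_R$ for probability and expectation when the observations have law $R$. A test $\sigma$ has \emph{level} $\delta$ under $R$ if $R[\sigma<\infty]\le\delta$. The class $\cT_\alpha$ consists of the tests that have level $\alpha$ under every $P\in\cP$ and stop almost surely under every $Q\in\cQ$. Our lower bounds apply in particular to tests that ignore $U$.

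\paragraph*{Change of measure}
The Hellinger metric is given by $H^2(Q,R):=\int(\sqrt{dQ}-\sqrt{dR})^2$. It satisfies the standard inequalities
\begin{equation}\label{eq:tv}
|Q[E]-R[E]|\le\sqrt m\,H(Q,R)\le\sqrt{m\KL(Q,R)},\qquad E\in\cF_m.
\end{equation}
If $\KL(Q,P)<\infty$, $\sigma$ is a bounded test and $f$ is bounded and $\cF_\sigma$-measurable, then
\begin{equation}\label{eq:dv}
\E_Q[f]\le\KL(Q,P)\,\E_Q[\sigma]+\log\E_P[e^f].
\end{equation}
Indeed, the stopped likelihood ratio $L_\sigma$ satisfies $\E_Q[\log L_\sigma]=\KL(Q,P)\E_Q[\sigma]$ by Wald's identity, and $\E_Q[\log(e^f/L_\sigma)]\le\log\E_P[e^f]$ by Jensen's inequality.

\paragraph*{Regular pairs}
We call $(Q,P)$ \emph{$V$-regular} if
\[
\E_Q\big[(\log^+\tfrac{dQ}{dP})^2\big]\le V\KL(Q,P)<\infty.
\]
For example, $Q\ll P$ with $dQ/dP=1\pm\theta$ on two sets of $P$-probability $1/2$ gives a $2$-regular pair, since $\KL(Q,P)\ge\theta^2/2$. \citet{Lorden} proved that a random walk with increments $Y$ of positive mean overshoots any level $b\ge0$ by at most $\E[(Y^+)^2]/\E[Y]$ in expectation. Together with Ville's inequality and Wald's identity, this shows that for a $V$-regular pair the first time $s$ at which the log-likelihood ratio exceeds $b\ge0$ satisfies
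\begin{equation}\label{eq:sprt}
P[s<\infty]\le e^{-b},\qquad \E_Q[s]\le\frac{b+V}{\KL(Q,P)}.
\end{equation}
None of our lower bounds uses regularity.

\paragraph*{Combining tests}
To run tests \emph{in series} is to start each one, with fresh data and a fresh seed, when the previous one stops. Their levels multiply, and the mean is at most the sum of their means. To run tests \emph{in parallel} is to take their minimum, and then their levels add. Finally, let $\sigma\in\cT_\epsilon$ with $\epsilon<\alpha$. Stopping at time $0$ with probability $\alpha-\epsilon$, and running $\sigma$ otherwise, gives $\tau\in\cT_\alpha$ with
\begin{equation}\label{eq:coin}
\E_Q[\tau]=(p+\epsilon)\E_Q[\sigma]\quad\text{for all }Q.
\end{equation}

\paragraph*{Oracle sample size}
We measure the difficulty of a known alternative by
\[
T(Q):=\inf\big\{\E_Q[\sigma]:\ \sigma\text{ has level }1/2\text{ under every }P\in\cP\big\}.
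\]
The following lemma, proved in Appendix~\ref{app}, supplies our basic tests.

\begin{lemma}\label{lem:basic}
Fix a distribution $Q$ and $\delta\in(0,1/2]$.
\begin{enumerate}
\item[(a)] Some test has level $\delta$ under every $P\in\cP$ and $Q$-mean at most $6T(Q)\log(1/\delta)$.
\item[(b)] Given $R\ne Q$, some test has level $\delta$ under $R$ and $Q$-mean at most $32H^{-2}(Q,R)\log(1/\delta)$.
\item[(c)] Given $m\ge1$, $E\in\cF_m$ and $\epsilon\in(0,1)$, some test has level $\delta$ under every $R$ with $R[E]\le Q[E]-\epsilon$, and $Q$-mean at most $8m\epsilon^{-2}\log(1/\delta)$.
\end{enumerate}
\end{lemma}

\paragraph*{Related work}
For one-parameter exponential families, \citet{Farrell} proved the iterated-logarithm bound as a limit superior, with a sharp leading constant proportional to the null probability of never stopping; see also \citet{RS}. The factor $p$ is therefore classical in that setting. The counting formulation, and its proof through disjoint time windows, come from the Gaussian work of \citet{CL}. \citet[Lemma 4.1]{CLQ} refined it to an entropy lower bound, which is a Kraft-type statement for Gaussian means up to a multiplicative constant. \citet{ARR} extended the counting bound to general direct sequences, and \citet{SR} apply that extension to robust testing. We keep the idea of time windows, but weight the law of the stopping time so that only a bounded additive term is lost in the exponent.

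In the complementary regime $\alpha\to0$, the exact first-order constant for arbitrary nulls was found by \citet{Ramdas} and \citet{DS}, and it need not be $1/\KLinf$. For the same reason, Theorem~\ref{th:price} measures difficulty by $T(Q)$. \citet{Corenflos} obtains an iterated logarithm for a different quantity, the regret of e-processes. The choice of reference alternatives in Section~\ref{sec:general} is modelled on the heavy-path decomposition of \citet{ST}.

\paragraph*{Notation}
Logarithms are natural unless a base is shown, and $x_i\asymp y_i$ means that $x_i/y_i$ is bounded away from $0$ and $\infty$. For $\bQ\in\cS$ we abbreviate $F_i:=F(Q_i)$, so that
\begin{equation}\label{eq:F}
\log i<K_iF_i\le\log(i+1).
\end{equation}

\section{Lower bounds for general testing problems}\label{sec:lower}

\subsection{A Kraft-type inequality, and direct sequences}
Call a countable family of positive numbers $(n_i)$ \emph{$D$-spaced} if, for each $x>0$, at most $D$ indices satisfy $n_i\in[x,ex)$.

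\begin{theorem}\label{th:kraft}
For each $\alpha\in(0,1)$ there is a constant $A=A(\alpha)$ with the following property. Let $P$ and $(Q_i)$ be arbitrary distributions, and let $\tau$ have level $\alpha$ under $P$. Suppose that $\E_{Q_i}[\tau]\le n_i$ for all $i$, where $(n_i)$ is $D$-spaced. Then
\begin{equation}\label{eq:kraft}
\sum_i\exp\Big(-\max\Big\{b,\ \frac{n_i\KL(Q_i,P)}{1-\alpha}\Big\}\Big)\le\frac{AD}{b}\qquad\text{for every }b\ge1.
\end{equation}
\end{theorem}

For $b=1$, this says that the alternatives share one error budget. The decay in $b$ reflects a second effect. Error probability that is reserved for later time scales has not been spent on stopping early, and this lengthens the test at the current scale. That effect produces the factor $1/\log N$ and the coefficient $2$ below.

\begin{theorem}\label{th:direct}
Let $\alpha\in(0,1)$, $C\ge1$, $\tau\in\cT_\alpha$ and $\bQ\in\cS_C$.
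\begin{enumerate}
\item[(a)] Whenever $\gamma\log(N+1)\ge1$,
\[
\nu\Big(\tau,\frac{\gamma(1-\alpha)}{C},N,\bQ\Big)\le\frac{2A\,(N+1)^\gamma}{\gamma\log(N+1)}.
\]
\item[(b)] For infinitely many $i$,
\[
\E_{Q_i}[\tau]>\frac{1-\alpha}{CK_i}\big(\log i+2\log\log i-\log(3A)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $(a_i)$ is positive and nondecreasing, then $(a_i/K_i)$ is $2$-spaced, because $K_i/K_j>e^2$ for $j\ge i+2$. We apply Theorem~\ref{th:kraft} with $P$ the anchor.

For (a), put $b=\gamma\log(N+1)$ and $n_i=pb/(CK_i)$, and keep only the easy indices $i\le N$. They satisfy $\E_{Q_i}[\tau]\le n_i$ by \eqref{eq:F}, and each contributes $e^{-b}$ to \eqref{eq:kraft}. Hence $\nu e^{-b}\le2A/b$.

For (b), put $b_i=\log i+2\log\log i-\log(3A)$, and suppose that $\E_{Q_i}[\tau]\le n_i:=pb_i/(CK_i)$ for all large $i$. For large $j$, apply \eqref{eq:kraft} to the indices $i\ge j$ with $b=b_j$. This gives $b_j\sum_{i\ge j}e^{-b_i}\le2A$. The left side tends to $3A$, a contradiction.
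\end{proof}

The inequality also applies without an anchor. For $\bQ\in\cS$, define
\[
\kappa(\bQ):=\inf\Big\{c>0:\ \sup_{P\in\cP}\sum_{i\ge2}i^{-c\KL(Q_i,P)/K_i}<\infty\Big\}\in[0,1].
\]
Sequences in $\cS_C$ have $\kappa(\bQ)\ge1/C$.

\begin{corollary}\label{cor:kappa}
Every $\bQ\in\cS$ and $\tau\in\cT_\alpha$ satisfy $\limsup_i\E_{Q_i}[\tau]/F_i\ge(1-\alpha)\kappa(\bQ)$.
\end{corollary}

\begin{proof}
If the limit superior is below $pc$, then $\E_{Q_i}[\tau]\le pc(\log i)/K_i$ for all $i$ from some $i_0\ge2$ on. With $b=1$, \eqref{eq:kraft} gives $\sum_{i\ge i_0}i^{-c\KL(Q_i,P)/K_i}\le2eA$ for every $P\in\cP$. Thus $c\ge\kappa(\bQ)$.
\end{proof}

We turn to Theorem~\ref{th:kraft}. Put $\eta:=e^{-24/p}$, and choose $b_0\ge3$ such that
\begin{equation}\label{eq:b0}
\lceil3\log B\rceil\le pB/2\quad\text{for all }B\ge b_0.
\end{equation}
Fix $b\ge b_0$ and let $G(u):=P[\tau>u]\in[p,1]$. Define a measure on the positive integers by
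\[
\mu(\{u\}):=\int_{G(u)}^{G(u-1)}e^{-b(x-p)}\,dx.
\]
Its total mass is at most $1/b$. The next lemma shows that an alternative with a small expected stopping time claims a definite part of this mass.

\begin{lemma}\label{lem:local}
Let $B\ge b$ and $n>0$, and suppose that $\E_Q[\tau]\le n$ and $n\KL(Q,P)\le pB$. Put $I_k:=(ne^{-k},ne^k]$. Then $\mu(I_k)>\eta e^{k-B}$ for some integer $k\ge1$.
\end{lemma}

\begin{proof}
Suppose not. Set
\[
k_0:=\lceil3\log B\rceil,\qquad m:=ne^{-k_0},\qquad s:=G(m),\qquad B':=B(1+p-s).
\]
Since $p\le s\le1$,
\begin{equation}\label{eq:Bprime}
pB\le B'\le B,\qquad sB'-pB=B(s-p)(1-s)\ge0.
\end{equation}
For integers $u>m$ we have $G(u-1)\le s$, so $\mu(\{u\})\ge e^{-B(s-p)}P[\tau=u]$. Consequently,
\begin{equation}\label{eq:small}
P[\tau\in I_k]\le\eta e^{k-B'}\qquad(1\le k\le k_0).
\end{equation}

Let $W:=\{\tau\in I_{k_0}\}$. As $m\KL(Q,P)\le B^{-2}$, \eqref{eq:tv} gives $Q[\tau>m]\ge s-1/B$. Markov's inequality gives $Q[\tau>ne^k]\le e^{-k}$ for all $k$. Using \eqref{eq:b0} for the last step, we obtain
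\begin{equation}\label{eq:W}
Q[W]\ge s-2/B\ge p/2.
\end{equation}

On $W$, let $J$ be the least $k\ge1$ with $\tau\in I_k$, and set $J=0$ off $W$. We claim that $\E_Q[J]\le4$. For $1\le k<k_0$, the event $E_k:=\{m<\tau\le ne^{-k}\}$ has $P[E_k]\le e^{k_0-pB}\le e^{-pB/2}$, by \eqref{eq:b0}--\eqref{eq:small}. Apply \eqref{eq:dv} at the deterministic time $\lfloor ne^{-k}\rfloor$ with $f=(pB/2)\mathbf 1_{E_k}$. This gives
\[
(pB/2)\,Q[E_k]\le pBe^{-k}+\log2.
\]
Hence $Q[J>k]\le Q[E_k]+Q[\tau>ne^k]\le3e^{-k}+2/(pB)$, and
\[
\E_Q[J]\le1+\frac3{e-1}+\frac{2k_0}{pB}\le4.
\]

Finally, let $f:=(B'+\log(1/\eta)-2J)\mathbf 1_W$. By \eqref{eq:small}, $\E_P[e^f]\le1+\sum_{k\ge1}e^{-k}<2$. So \eqref{eq:dv}, at time $\tau\wedge\lfloor ne^{k_0}\rfloor$, gives $\E_Q[f]\le pB+\log2$. On the other hand, \eqref{eq:Bprime} and \eqref{eq:W} give
\[
\E_Q[f]\ge\Big(s-\frac2B\Big)B'+\frac p2\cdot\frac{24}p-8\ge pB+2.
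\]
This is a contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{th:kraft}}
First let $b\ge b_0$, and let $B_i$ be the maximum appearing in \eqref{eq:kraft}. Terms with $B_i=\infty$ vanish. For the others, Lemma~\ref{lem:local} gives
\[
e^{-B_i}\le\eta^{-1}\sum_{k\ge1}e^{-k}\mu\big((n_ie^{-k},n_ie^k]\big).
\]
For fixed $k$, each point lies in at most $2kD$ of these intervals. Therefore
\[
\sum_ie^{-B_i}\le\frac{2D}{\eta b}\sum_{k\ge1}ke^{-k}\le\frac{2D}{\eta b}.
\]
For $1\le b<b_0$, each term of \eqref{eq:kraft} is at most $e^{b_0}$ times its value at $b_0$. The theorem follows with $A=2e^{b_0}/\eta$. \qed

\subsection{Arbitrary sequences: the exact price of adaptivity}
Call a sequence $\bQ$ in $\cQ$ \emph{graded} if
\[
T(Q_i)\asymp t_i,\qquad\text{where } t_1\ge1\text{ and } t_{i+1}\ge\lambda t_i\text{ for some }\lambda>1.
\]
Like membership of $\cS$, this only prescribes how fast the difficulty grows. For two distributions, let
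\[
\beta(Q,R;n):=\inf\{R[\sigma<\infty]:\ \E_Q[\sigma]\le n\}
\]
be the best level in the point-versus-point problem with expected budget $n$.

\begin{theorem}\label{th:price}
Let $\alpha\in(0,1)$, let $\cP,\cQ$ be arbitrary with $\cT_\alpha\ne\emptyset$, and let $\bQ$ be graded. Let $n_i\asymp t_i\log(i+1)$. Let $R_j$ be any distributions with $H^2(Q_j,R_j)\le1/t_j$, for instance $R_j=Q_j$. Define
\[
c^*:=\inf\Big\{c>0:\ \sum_{i\le j}\beta(Q_i,R_j;cn_i)=O(j^\epsilon)\text{ as }j\to\infty,\text{ for every }\epsilon>0\Big\}.
\]
Then
\[
\inf_{\tau\in\cT_\alpha}\ \limsup_{i\to\infty}\frac{\E_{Q_i}[\tau]}{n_i}=(1-\alpha)\,c^*.
\]
\end{theorem}

When $t_i=e^{2i}$, the budget $n_i$ has the Farrell order $T(Q_i)\log\log T(Q_i)$. With $R_j=Q_j$, the formula does not mention the null, which enters only through the orders of the $T(Q_i)$. No anchor is needed because a hard alternative $Q_j$ behaves like a null until a time of order $t_j$, and so serves as an anchor for its predecessors.

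We prove the lower bound here and the upper bound in Section~\ref{sec:general}.

\subsubsection{Proof of the lower bound in Theorem~\ref{th:price}}
Suppose that $\tau\in\cT_\alpha$ has $\E_{Q_i}[\tau]\le pcn_i$ for all large $i$, and let $c'>c$. It suffices to show that
\begin{equation}\label{eq:goal}
\sum_{i\le j}\beta(Q_i,R_j;c'n_i)=O(\log j).
\end{equation}
Choose $\epsilon\in(0,p/6)$ with $pc/(p-3\epsilon)<c'$.

\emph{Step 1: $R_j$ behaves like a null at early times.} Let $u\ge1$ be an integer. If $Q_j[\tau\le u]\ge\alpha+\epsilon$, then Lemma~\ref{lem:basic}(c) with $E=\{\tau\le u\}$ gives $T(Q_j)\le8u\epsilon^{-2}$. Also $|R_j[\tau\le u]-Q_j[\tau\le u]|\le\sqrt{u/t_j}$ by \eqref{eq:tv}. Hence there is $a>0$, independent of $j$, such that
\begin{equation}\label{eq:nulllike}
R_j[\tau>u]\ge p-2\epsilon\qquad(1\le u\le at_j).
\end{equation}

\emph{Step 2: a fallback test.} We may omit $O(\log j)$ indices from \eqref{eq:goal}. So assume that $i$ exceeds a large constant and that $t_i\le t_j/j^2$. All estimates below are uniform in such $i$ and $j$. For $u=\lceil it_i\rceil$, \eqref{eq:nulllike} applies, while Markov's inequality gives $Q_i[\tau>u]\le\epsilon$. Thus $\sqrt u\,H(Q_i,R_j)\ge p/2$ by \eqref{eq:tv}. Lemma~\ref{lem:basic}(b) provides a test $\sigma_0$ of level $1/i$ under $R_j$ with
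\[
\E_{Q_i}[\sigma_0]\le32H^{-2}(Q_i,R_j)\log i=O(in_i).
\]
If $H^2(Q_i,R_j)>i/t_i$, this mean is at most $c'n_i$, and so $\beta(Q_i,R_j;c'n_i)\le1/i$.

\emph{Step 3: conditioning on survival.} Suppose instead that $H^2(Q_i,R_j)\le i/t_i$. Put $m_i:=\lfloor t_i/i^2\rfloor$ and $M_i:=\lceil i^2t_i\rceil$. Take the minimum of the laws of $(U,X_1,\dots,X_{m_i})$ under $Q_i$ and $R_j$, and let $\Lambda$ be its restriction to $\{\tau>m_i\}$. By \eqref{eq:tv} and \eqref{eq:nulllike}, the mass $z$ of $\Lambda$ is at least $p-2\epsilon-i^{-1/2}\ge p-3\epsilon$.

Define a test $\sigma$ as follows. Use its seed to draw an artificial history from $\Lambda/z$, append the real observations, and let $\sigma$ be the number of real observations read until $\tau$ stops. Since $\Lambda$ is bounded above by both laws,
\[
\E_{Q_i}[\sigma]\le\frac{pcn_i}{p-3\epsilon},\qquad R_j[\sigma\le M_i]\le\frac2p\,R_j[m_i<\tau\le m_i+M_i].
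\]
If $\sigma$ has not stopped by time $M_i$, abandon it and run $\sigma_0$. Under $Q_i$ this has probability $O(i^{-2}\log i)$, so it adds $o(n_i)$ to the mean. The resulting test has $Q_i$-mean at most $c'n_i$. In both cases, therefore,
\[
\beta(Q_i,R_j;c'n_i)\le\frac2p\,R_j[m_i<\tau\le m_i+M_i]+\frac1i.
\]
The integers in the $i$th window lie in $(t_i/j^2,3j^2t_i]$. As $t_{i+1}\ge\lambda t_i$, each integer belongs to $O(\log j)$ windows. Summing over $i$ proves \eqref{eq:goal}. \qed

\section{Upper bounds: tests that attain the lower bounds}\label{sec:upper}

\subsection{Arbitrary null, arbitrary graded sequence}\label{sec:general}
The difficulty in the upper bound is that the optimal test in $\beta(Q_i,R_j;\cdot)$ depends on $j$, and that it has no guarantee under a general member of $\cP$. We tune the test for $Q_i$ to a single reference alternative, chosen so that for each $j$ the choice is unsuitable for few $i$. We then let the tests at later scales audit the earlier ones, which costs them a negligible part of their budget.

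\begin{proof}[Proof of the upper bound in Theorem~\ref{th:price}]
Fix $c>c^*$ and $\epsilon\in(0,\alpha/2)$. We work in a block $I:=\{N,\dots,2N-1\}$, where $N$ is a large power of two. All estimates are uniform over the block. Put
\[
\ell:=\Big\lceil\frac{8\log N}{\log\lambda}\Big\rceil,\qquad r_i:=\frac N{\sqrt{t_i}},\qquad M_i:=\lceil Nt_i\rceil,
\]
so that $t_{i+\ell}\ge N^8t_i$ and $r_{i+\ell}\le N^{-4}r_i$. Write $d(i,j):=H(Q_i,Q_j)$.

\emph{Step 1: reference alternatives.} For $j\in I$, let $v_j(r):=\#\{k\in I:d(j,k)\le r\}$. For $i\in I$, let $h(i)$ maximize $v_j(3r_{i+\ell})$ over the $j\in I$ with $d(i,j)\le r_i$. Say that $i$ is \emph{light for} $j$ if
\[
d(i,j)\le r_i\quad\text{and}\quad d(h(i),j)>6r_{i+\ell}.
\]
In that case the balls of radius $3r_{i+\ell}$ around $j$ and $h(i)$ are disjoint. Both lie within distance $2r_i+3r_{i+\ell}\le3r_i$ of $j$, and the second contains at least as many indices as the first. Hence $v_j(3r_i)\ge2v_j(3r_{i+\ell})$. The map $i\mapsto v_j(3r_i)$ is nonincreasing with values in $[1,N]$, so this happens at most $\log_2N$ times in each residue class modulo $\ell$. Thus at most $\ell\log_2N$ indices are light for any given $j$.

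\emph{Step 2: a test against the other alternatives.} Among tests $\sigma$ with $\E_{Q_i}[\sigma]\le cn_i$, choose $\rho_i^0$ to minimize $Q_{h(i)}[\sigma\le M_i]$ up to an error $1/N$. Follow it in series by the tests of Lemma~\ref{lem:basic}(b), with $Q=Q_i$, $R=Q_j$ and $\delta=1/N$, for all $j\in I$ with $d(i,j)>r_i$. Call the result $\rho_i$, and put $E_i:=\{\rho_i\le M_i\}$. Then
\[
\E_{Q_i}[\rho_i]\le cn_i+32Nr_i^{-2}\log N=(c+o(1))n_i.
\]
We claim that
\begin{equation}\label{eq:claim}
\sum_{i\in I,\ i\le j-\ell}Q_j[E_i]=O(N^{\epsilon/2})\qquad\text{for }j\in I.
\end{equation}
Indices with $d(i,j)>r_i$ contribute at most $1/N$ each, and the light indices contribute at most $\ell\log_2N$ in total. For any other $i\le j-\ell$, the laws $Q_j$, $Q_{h(i)}$ and $R_j$ are pairwise within Hellinger distance $7N^{-3}t_i^{-1/2}$. By \eqref{eq:tv}, they differ by at most $1/N$ on $\cF_{M_i}$. So every test $\sigma$ with $\E_{Q_i}[\sigma]\le cn_i$ satisfies
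\[
Q_j[E_i]\le Q_{h(i)}[\rho_i^0\le M_i]+\frac1N\le Q_{h(i)}[\sigma\le M_i]+\frac2N\le R_j[\sigma<\infty]+\frac3N.
\]
Hence $Q_j[E_i]\le\beta(Q_i,R_j;cn_i)+3/N$. Since $c>c^*$ and $\beta$ is nonincreasing in the budget, \eqref{eq:claim} follows.

\emph{Step 3: the full test for $Q_i$.} Let $\sigma_i$ run three stages in series, always using Lemma~\ref{lem:basic} with $Q=Q_i$.
\begin{enumerate}
\item Run $\rho_i$ for at most $M_i$ observations. If it has not stopped, run instead the test of Lemma~\ref{lem:basic}(a) with $\delta=1/N$.
\item For each $k\in I$ with $k\le i-\ell$, run the test of Lemma~\ref{lem:basic}(c) for the complement of $E_k$, with tolerance and level both $1/N$. We call this stage the audit.
\item Run the test of Lemma~\ref{lem:basic}(a) with $\delta=N^{-\epsilon}$.
\end{enumerate}
Under $Q_i$, the replacement in the first stage has probability $O(N^{-1}\log N)$ and mean $O(n_i)$. The audit has mean at most $\sum_{k}8M_kN^2\log N\le16N^{-4}t_i\log N$. The last stage has mean at most $C_0\epsilon n_i$, where $C_0$ does not depend on $\epsilon$ or $i$. Therefore
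\begin{equation}\label{eq:cost}
\E_{Q_i}[\sigma_i]\le(c+C_0\epsilon+o(1))\,n_i.
\end{equation}

\emph{Step 4: the level.} Fix $P\in\cP$. Call $i\in I$ \emph{compatible} if $P[E_k]<Q_i[E_k]+1/N$ for all $k\in I$ with $k\le i-\ell$. The index $N$ is compatible. Let $j$ be the largest compatible index.

If $i>j$, the audit of $\sigma_i$ has level $1/N$ under $P$. If $i\le j-\ell$, the first stage of $\sigma_i$ has level $P[E_i]+1/N\le Q_j[E_i]+2/N$ under $P$. At most $\ell$ indices remain. The last stage always has level $N^{-\epsilon}$. By \eqref{eq:claim},
\[
\sum_{i\in I}P[\sigma_i<\infty]\le N^{-\epsilon}\Big(3+\ell+\sum_{i\in I,\ i\le j-\ell}Q_j[E_i]\Big)=O(N^{-\epsilon/2}),
\]
uniformly in $P\in\cP$.

This bound is summable over powers of two. So for $N_0$ large, $\min_{i\ge N_0}\sigma_i$ has level $\epsilon$ under every null. Run it in parallel with a member of $\cT_\epsilon$, obtained by running copies of a member of $\cT_\alpha$ in series. By \eqref{eq:coin} and \eqref{eq:cost}, we obtain $\tau\in\cT_\alpha$ with
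\[
\limsup_i\E_{Q_i}[\tau]/n_i\le(p+2\epsilon)(c+C_0\epsilon).
\]
Let $\epsilon\downarrow0$ and $c\downarrow c^*$.
\end{proof}

In regular problems, the theorem shows that Corollary~\ref{cor:kappa} is exact.

\begin{corollary}\label{cor:formula}
Let $\cT_\alpha\ne\emptyset$, $\bQ\in\cS$ and $T(Q_i)=O(1/K_i)$. Suppose there are $V<\infty$ and $P_j\in\cP$ with $\KL(Q_j,P_j)\le e^{-2j}$ such that each pair $(Q_i,P_j)$ is $V$-regular or mutually singular. Then
\[
\inf_{\tau\in\cT_\alpha}\limsup_{i\to\infty}\frac{\E_{Q_i}[\tau]}{F_i}=(1-\alpha)\,\kappa(\bQ).
\]
\end{corollary}

\begin{proof}
A test with $Q_i$-mean $n$ stops by time $4n$ with $Q_i$-probability at least $3/4$. So \eqref{eq:tv} gives $T(Q_i)\ge1/(64K_i)$. Theorem~\ref{th:price} thus applies with $t_i=e^{2i}$, $n_i=F_i$ and $R_j=P_j$. For $n\ge1$ we have $\beta(Q_i,P_j;n)\le e^{V-n\KL(Q_i,P_j)}$. This follows from \eqref{eq:sprt} for regular pairs, and one observation separates a singular pair. For $c>\kappa(\bQ)$, the sums that define $c^*$ are therefore bounded, by \eqref{eq:F}. Hence $c^*\le\kappa(\bQ)$, and Corollary~\ref{cor:kappa} gives the reverse inequality.
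\end{proof}

\begin{example}\label{ex:blocks}
Fix $\theta\in[0,1]$. Put $k(i):=\lfloor i^{1-\theta}\rfloor$ if $\theta<1$, and $k(i):=\lfloor\log i\rfloor$ if $\theta=1$. Let $\cP$ consist of the uniform laws $P^{(k)}$ on $\{2k,2k+1\}$, $k\ge0$. Let $\cQ=\{Q_i:i\ge1\}$, where $\KL(Q_i,P^{(k(i))})=e^{-2i-1}$.

Each null is at finite divergence from only finitely many alternatives, so there is no direct sequence. All pairs are $2$-regular or singular. The likelihood ratio $dQ_i/dP^{(k(i))}$, extended by zero, has mean at most one under every null, so $T(Q_i)=O(1/K_i)$ and $\cT_\alpha\ne\emptyset$. A level set of $k(\cdot)$ that starts at $x$ consists of $\asymp x^\theta$ integers, all of order $x$. Its sum of $i^{-c}$ has order $x^{\theta-c}$, which gives $\kappa(\bQ)=\theta$. The optimal constant is exactly $(1-\alpha)\theta$. The case $\theta=0$ is essentially the counterexample in Remark 2 of \citet{ARR}.
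\end{example}

\subsection{Direct sequences: the constant and the count are optimal}

\begin{proposition}\label{prop:count}
For each $C\ge1$ there are $\cP$, $\cQ$ and $\bQ\in\cS_C$ with the following property. For all $\alpha\in(0,1)$ and $\gamma>0$ there is $a>0$ such that, for all large $N$,
\[
\sup_{\tau\in\cT_\alpha}\nu\Big(\tau,\frac{\gamma(1-\alpha)}C,N,\bQ\Big)\ge M:=\Big\lfloor\min\Big\{\frac{aN^\gamma}{\log N},\frac N2\Big\}\Big\rfloor.
\]
\end{proposition}

Thus the order in Theorem~\ref{th:direct}(a) is exact for $\gamma\le1$. Applying the proposition with a slightly larger exponent shows that, for $\gamma\le1$, even the bound $o(N^\gamma)$ fails for every constant above $\gamma(1-\alpha)/C$.

\begin{proof}
Let $P$ be uniform on $[0,1]$, and let $\xi_1,\xi_2,\dots$ be the Rademacher functions, extended by $\xi_i(2)=0$. Put $k_i:=e^{-2i-1}$. Let $Q_i$ have density $1+\theta_i\xi_i$ with respect to $P$, where $\theta_i\in(0,1)$ is chosen so that $\KL(Q_i,P)=\min\{Ck_i,1/2\}$. Set
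\[
P_i:=e^{-k_i}Q_i+(1-e^{-k_i})\delta_2,\qquad\cP:=\{P,P_1,P_2,\dots\},\qquad\cQ:=\{Q_1,Q_2,\dots\}.
\]
Then $\KL(Q_i,P_i)=k_i$. For $j\ne i$, the sign $\xi_i$ is fair under $Q_j$, so $\KL(Q_i,P_j)\ge\KL(Q_i,Q_j)\ge\KL(Q_i,P)\ge k_i$. Hence $K_i=k_i$ and $\bQ\in\cS_C$.

Given $b>0$ and an integer $u\ge1$, let $s_i$ be the first $n$ with $\prod_{t\le n}(1+\theta_i\xi_i(X_t))>e^b$. Let $\sigma_i(b,u)$ stop at time $\max\{s_i,u\}$ if the value $2$ has not appeared by then, and never stop otherwise. This test has level $e^{-b}$ under every null other than $P_i$, by Ville's inequality, and level $e^{-k_iu}$ under $P_i$. It stops almost surely under $Q_i$. Running such tests in parallel shows that $\cT_\epsilon\ne\emptyset$ for every $\epsilon>0$.

Now let $a\in(0,1)$, $L:=\log N$, $b:=\gamma L+\log a$ and $u_i:=\lceil(\log L)/k_i\rceil$. Run in parallel the tests $\sigma_i(b,u_i)$ for $N-M<i\le N$, and one member of $\cT_{1/L}$. The level is at most $Me^{-b}+2/L\le3/L$ under every null.

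For these $i$ and large $N$, \eqref{eq:dv} at time $u_i$ with $f=b\mathbf 1\{s_i\le u_i\}$ gives $Q_i[s_i\le u_i]=O(L^{-1}\log L)$. The log-increments are at most $\log2$, so Wald's identity gives
\[
\E_{Q_i}[\sigma_i(b,u_i)]\le\frac{b+\log2}{Ck_i}+u_iQ_i[s_i\le u_i]\le\frac{b+1}{Ck_i}.
\]
By \eqref{eq:coin}, there is $\tau\in\cT_\alpha$ with
\[
CK_i\E_{Q_i}[\tau]\le(p+3/L)(b+1)=p\gamma L+p\log a+p+3\gamma+o(1).
\]
If $a$ is small enough, this is below $p\gamma\log(N/2)\le p\gamma\log i$ for large $N$. By \eqref{eq:F}, all $M$ indices are easy.
\end{proof}

The only randomization in this proof is one coin. It can be generated from the order of successive pairs of observations, discarding ties, at bounded expected cost under each $Q_i$. The proposition therefore also holds for nonrandomized tests.

\subsection{Point null: a necessary and sufficient condition}

\begin{theorem}\label{th:integral}
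Let $\alpha\in(0,1)$, $\cP=\{P\}$ and $\bQ\in\cS$, with every pair $(Q_i,P)$ being $V$-regular. Let $1\le b_1\le b_2\le\cdots$. There is $\tau\in\cT_\alpha$ with
\[
\sup_i\big(K_i\E_{Q_i}[\tau]-(1-\alpha)b_i\big)<\infty
\]
if and only if
\begin{equation}\label{eq:integral}
\sup_j\ b_j\sum_{i\ge j}e^{-b_i}<\infty.
\end{equation}
\end{theorem}

In particular, a profile with $b_i=\log i+\theta\log\log i$ for large $i$ is attainable exactly when $\theta\ge2$, although $\sum_ie^{-b_i}$ converges for all $\theta>1$.

\begin{proof}
Suppose that $\E_{Q_i}[\tau]\le n_i:=p(b_i+a)/K_i$ for all $i$, with $a\ge0$. Theorem~\ref{th:kraft}, applied to $i\ge j$ with $b=b_j+a$, gives \eqref{eq:integral}.

Conversely, assume \eqref{eq:integral}. Replacing $b_i$ by $\min\{b_i,1+2\log i\}$ preserves this condition, so we may assume $b_i\le1+2\log i$. Also $ie^{-b_i}\le\sum_ke^{-b_k}<\infty$. Hence $b_i\asymp\log(i+1)$.

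Choose $a\ge0$ with $\sum_je^{-b_j-a}\le\alpha/2$. For $j\ge1$, let $S_n^{(j)}$ be the log-likelihood ratio of $Q_j$ to $P$, and let $s_j$ be the first time it exceeds $b_j+a$. Let $s_0$ be the first $n\ge1$ at which the uniform distance between the empirical distribution function and that of $P$ exceeds $\sqrt{\log(8n^2/\alpha)/(2n)}$. This distance exceeds $x$ with $P$-probability at most $2e^{-2nx^2}$ \citep{Massart}, so $P[s_0=n]\le\alpha/(4n^2)$. By the Glivenko--Cantelli theorem, $s_0$ is almost surely finite under every $Q\ne P$. Thus $\sigma:=\min_{j\ge0}s_j$ belongs to $\cT_\alpha$. Put $g:=P[\sigma=\infty]\ge p$.

Fix $i\ge2$ and let $m:=\lceil e^i\rceil$. We bound $P[m<s_j<\infty]$ in three ranges.
\begin{itemize}
\item For $j=0$, it is at most $1/m$.
\item For $1\le j\le i/4$, it is at most $Q_j[s_j>m]$, because the likelihood ratio at $s_j$ exceeds one. By \eqref{eq:sprt} and Markov's inequality, these terms sum to $O(e^{-i/2}\log i)$.
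\item For $j>i/4$, it is at most $e^{-b_j}$. These terms sum to $O(1/\log i)$ by \eqref{eq:integral}.
\end{itemize}
Since $mK_i=O(e^{-i})$, \eqref{eq:tv} now gives $Q_i[\sigma>m]\le g+O(1/\log i)$.

On $\{\sigma>m\}$ we have $S_m^{(i)}\le b_i+a$, so \eqref{eq:sprt} applies to the walk restarted at time $m$. Moreover, $\E_{Q_i}[(S_m^{(i)})^-]\le\E_{Q_i}[e^{-S_m^{(i)}}]\le1$. Therefore
\[
K_i\E_{Q_i}[\sigma]\le K_im+\E_{Q_i}\big[(b_i+a-S_m^{(i)}+V)\mathbf 1\{\sigma>m\}\big]\le gb_i+O(1).
\]
The mean under $Q_1$ is finite by \eqref{eq:sprt}. Let $\tau$ equal $\sigma$ with probability $p/g$, and $0$ otherwise. Then $P[\tau=\infty]=p$ and $K_i\E_{Q_i}[\tau]\le pb_i+O(1)$.
\end{proof}

\subsection{Non-parametric null, non-parametric alternative}\label{sec:bounded}
The constant $1-\alpha$ is also optimal uniformly over an entire non-parametric class. Fix $m_0\in(0,1)$. Let $\cP$ and $\cQ$ be the laws on $[0,1]$ with mean equal to $m_0$ and below $m_0$, respectively. For this problem, \citet{ARR} obtain the right order along sequences that converge to a nondegenerate null.

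\begin{proposition}
For every $\alpha\in(0,1)$,
\[
\inf_{\tau\in\cT_\alpha}\ \limsup_{Q\in\cQ,\ \KLinf(Q,\cP)\to0}\frac{\E_Q[\tau]}{F(Q)}=1-\alpha.
\]
\end{proposition}

\begin{proof}
By data processing, the Bernoulli law with mean $m_0$ attains $\KLinf(Q,\cP)$ for every Bernoulli alternative. For all large $i$, choose such an alternative with $K_i=e^{-2i-1}$. The proof of Theorem~\ref{th:direct}(b) uses only large indices, so it gives the lower bound with $C=1$.

For the upper bound, let $B:=m_0/(1-m_0)$ and $Y:=(m_0-X)/(1-m_0)\in[-1,B]$. By \citet{HT}, every $Q\in\cQ$ satisfies
\[
K:=\KLinf(Q,\cP)=\max_{0\le\zeta\le1}\E_Q[\log(1+\zeta Y)]>0.
\]
A maximizer $\zeta^*$ is at least $K/B$. Fix $r\in(0,1)$, $\epsilon\in(0,\alpha)$, and weights $w_j\propto j^{-1/r}$ with sum $\epsilon$. Let $s_j$ be the first $n$ with $\prod_{t\le n}(1+r^jY_t)\ge1/w_j$. By Ville's inequality, $\sigma:=\min_{j\ge1}s_j$ has level $\epsilon$ under every null.

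Given $Q$, choose $j\ge1$ with $r\zeta^*\le r^j\le\zeta^*$. Concavity gives $\E_Q[\log(1+r^jY)]\ge rK$, and Wald's identity gives
\[
\E_Q[\sigma]\le\frac{\log(1/w_j)+\log(1+B)}{rK}.
\]
Thus $\sigma\in\cT_\epsilon$. As $K\to0$ we have $j=O(\log(1/K))$, so this bound is at most $(r^{-2}+o(1))F(Q)$, uniformly in $Q$. Apply \eqref{eq:coin}, and let $r\uparrow1$ and $\epsilon\downarrow0$.
\end{proof}

\section{Conclusion}\label{sec:conc}
One inequality for the null law of the stopping time gives the optimal constant, the optimal number of exceptions and the optimal second-order term in the general Farrell bound. For regular point nulls, the resulting condition is also sufficient. Along graded sequences the optimal constant is determined for every null, whether or not an anchor exists. It remains open to identify the bounded third term, and to extend the sufficiency in Theorem~\ref{th:integral} to general composite nulls.

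\appendix
\section{Proof of Lemma~\ref{lem:basic}}\label{app}
For (a), we may assume $T(Q)<\infty$. A test of level $1/2$ stops at time $0$ with probability at most $1/2$, so $T(Q)>0$. Take such a test with $Q$-mean at most $2T(Q)$, and run $\lceil\log_2(1/\delta)\rceil\le3\log(1/\delta)$ copies in series.

Parts (b) and (c) use one betting test. Let $Y_1,Y_2,\dots$ be i.i.d.\ statistics in $[-1,1]$ with $\E_Q[Y_1]=x>0$ and $\E_Q[Y_1^2]\le v$, where $x\le v$. Put $\zeta:=x/(2v)$, and stop when $\prod_t(1+\zeta Y_t)$ reaches $1/\delta$. By Ville's inequality, this test has level $\delta$ under every $R$ with $\E_R[Y_1]\le0$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, the log-increments have $Q$-mean at least $x^2/(4v)$. They are at most $\log(3/2)\le\log(1/\delta)$. By Wald's identity, the expected number of rounds under $Q$ is at most $8vx^{-2}\log(1/\delta)$.

For (b), let $q$ and $r$ be the densities of $Q$ and $R$ with respect to $Q+R$. Take $Y=(q-r)/(q+r)$, a statistic also used by \citet{Suresh}. With $\Delta:=\int(q-r)^2/(q+r)\ge H^2(Q,R)$, we have $\E_Q[Y]=\Delta/2$, $\E_R[Y]=-\Delta/2$ and $\E_Q[Y^2]\le\Delta$. Use $x=\Delta/2$ and $v=\Delta$.

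For (c), if $Q[E]<\epsilon$ then no $R$ qualifies, and we stop at once. Otherwise, evaluate $Y=\mathbf 1_E-Q[E]+\epsilon$ on successive batches, each made of a fresh seed and $m$ fresh observations. Use $x=\epsilon$ and $v=1$. \qed

\end{document}
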